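\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}

\title{Brouwer's toughness bound from two overlapping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer conjectured, and Gu proved, that a connected $d$-regular graph with second largest absolute eigenvalue $\lambda$ has toughness at least $d/\lambda-1$. We give a self-contained proof in less than a page. It applies the Cauchy--Schwarz inequality once, to an explicit pair of vertex sets that are allowed to overlap.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices, with adjacency matrix $A$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Put $\lambda=\max_{i\ge2}|\lambda_i|$. The \emph{toughness} $t(G)$, introduced by Chv\'atal~\cite{Chv}, is the minimum of $|S|/c(G-S)$ over all $S\subset V$ for which the number $c(G-S)$ of components of $G-S$ is at least $2$. Complete graphs have infinite toughness.

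\begin{theorem}[Gu~\cite{Gu}]
Every connected $d$-regular graph $G$ with $d\ge 1$ satisfies $t(G)\ge d/\lambda-1$.
\end{theorem}

\paragraph{Previous results.}
Alon~\cite{Alon} proved $t(G)>\frac13\bigl(\frac{d^2}{d\lambda+\lambda^2}-1\bigr)$. Brouwer proved $t(G)>d/\lambda-2$ and conjectured the Theorem~\cite{Br95,Br96}. Gu first obtained $t(G)>d/\lambda-\sqrt2$ in~\cite{Gu0} and then settled the conjecture in~\cite{Gu}. Huang, Das and Zhu~\cite{HDZ} extended Gu's argument to irregular graphs.

In terms of the Laplacian eigenvalues $0=\mu_1<\mu_2\le\dots\le\mu_n$ of a connected graph, Gu and Haemers~\cite{GH} proved $t(G)\ge\mu_2/(\mu_n-\mu_2)$. For regular graphs this guarantees half of Brouwer's bound. Greaves and Zhu~\cite{GZ} recently proved Haemers' conjecture $t(G)\ge\mu_2/(\mu_n-\delta)$, where $\delta$ is the minimum degree. This stronger result implies the Theorem. Li and Ku~\cite{LK} shortened the last part of that proof and determined the equality cases.\footnote{The bibliography of~\cite{LZ} lists a further paper, \emph{A proof of Haemers's toughness conjecture}, with Xu as an author. We have not been able to consult it.}

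\paragraph{What is new.}
The contribution is a simpler proof of the Theorem; we do not reprove Haemers' bound. The combinatorial core of Gu's proof is to split the $c$ components of $G-S$ into two \emph{disjoint} groups with at least $c$ vertices each, which is done with a subset-sum lemma. We instead put the isolated vertices of $G-S$ into \emph{both} groups. Every other component has at least two vertices, so it is enough to give half of those components to each group. The bound is then read off directly from inequality~\eqref{mix} below. The proof uses nothing beyond elementary linear algebra.

\section{The proof}

Call two sets $X,Y\subseteq V$ \emph{nonadjacent} if no vertex of $X$ has a neighbour in $Y$. The sets may overlap or coincide. The following is the zero-edge case of the standard expander mixing lemma (see~\cite{AC,Hae}); we include its proof.

\begin{lemma}
If $G$ is $d$-regular with $d\ge1$, and $X,Y$ are nonempty and nonadjacent, then
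\begin{equation}\label{mix}
\Bigl(\frac d\lambda\Bigr)^2\le\frac{n-|Y|}{|X|}\cdot\frac{n-|X|}{|Y|}.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $x=\one_X-\frac{|X|}{n}\one$ and $y=\one_Y-\frac{|Y|}{n}\one$ are orthogonal to the all-ones vector $\one$, so $\|Ay\|\le\lambda\|y\|$. Since $A\one=d\one$ and $\one_X^{\mathsf T}A\one_Y=0$, the Cauchy--Schwarz inequality gives
\[
\frac{d|X||Y|}{n}=-x^{\mathsf T}Ay\le\lambda\|x\|\,\|y\|
=\frac{\lambda}{n}\sqrt{|X|(n-|X|)\,|Y|(n-|Y|)}.
\]
In particular $\lambda>0$, and squaring gives~\eqref{mix}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $G-S$ have $c\ge2$ components, and put $s=|S|$. We must show that $d/\lambda\le1+s/c$. It suffices to find nonadjacent sets $X,Y$ with
\begin{equation}\label{goal}
|X|\ge c,\qquad |Y|\ge c,\qquad |X|+|Y|\ge n-s.
\end{equation}
Indeed, then $n-|Y|\le|X|+s$ and $n-|X|\le|Y|+s$, so each factor on the right of~\eqref{mix} is at most $1+s/c$.

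If every component of $G-S$ has at most two vertices, let $X=Y$ consist of one vertex from each component. These sets are nonadjacent and satisfy~\eqref{goal}.

Otherwise, let $I$ be the set of isolated vertices of $G-S$, and let $C_1,\dots,C_r$ be the vertex sets of the other components, with $|C_1|\ge3$. Thus $c=|I|+r$. Put $k=\lfloor r/2\rfloor$ and
\[
X=I\cup\bigcup_{j\le k}C_j,\qquad Y=I\cup\bigcup_{j>k}C_j .
\]
Then $X\cup Y=V\setminus S$. The two sets are nonadjacent, because every edge of $G-S$ lies in some $C_j$ and no $C_j$ meets both of them.

If $r\ge2$, then $C_1\subseteq X$, and~\eqref{goal} holds because
\[
|X|\ge|I|+2k+1\ge c,\qquad |Y|\ge|I|+2(r-k)\ge c .
\]

If $r=1$, then $|X|=c-1$ and $|Y|=n-s\ge c+2$, and we use~\eqref{mix} directly. Since $c-1\ge c/2$ and $(c-1)(c+2)\ge c^2$,
\[
\Bigl(\frac d\lambda\Bigr)^2
\le\frac{s}{c-1}\cdot\frac{|Y|+s}{|Y|}
\le\frac{s}{c-1}\Bigl(1+\frac{s}{c+2}\Bigr)
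\le\frac{2s}{c}+\frac{s^2}{c^2}
<\Bigl(1+\frac sc\Bigr)^2. \qedhere
\]
\end{proof}

\section{Comparison with earlier proofs}

We follow Gu~\cite{Gu} in applying the mixing lemma to two sets of size at least $c$. The pairs used in our first and last cases also occur there: a transversal of the components gives Hoffman's ratio bound, and the pair $(I,V\setminus S)$ appears in Gu's Claim~1. The overlapping construction for $r\ge2$ and the criterion~\eqref{goal} remove the following steps, which are present in both~\cite{Gu} and~\cite{HDZ}:
\begin{itemize}
\item the preliminary bound $c\le\lambda n/(d+\lambda)$ and the reduction to $n-s>2\lambda n/(d+\lambda)$, on which both of Gu's claims depend;
\item the subset-sum lemma of Brouwer and Haemers~\cite{BH}, which is proved by induction;
\item the three-case argument that uses this lemma to build two disjoint groups (Gu's Claim~2);
\item the closing two-stage estimate, which bounds the smaller group in terms of $n$ and substitutes that bound back into the mixing inequality.
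\end{itemize}
For example, suppose the components have sizes $3,2,1,1$, so that $c=4$. There are only seven vertices, so two disjoint groups of size $c$ do not exist. Our sets have sizes $5$ and $4$ and satisfy~\eqref{goal}.

The proofs in~\cite{GZ,LK} yield a stronger theorem but need more machinery. They compress the Laplacian to a quotient matrix of order $c+1$. They obtain one inequality from a Schur complement and another from the determinant of a rank-one perturbation, and use the auxiliary bounds $\mu_2\le\delta<\mu_n-1$. They then combine these to handle a component whose vertices have on average fewer than $\mu_2$ neighbours in $S$. None of these steps is needed here: after~\eqref{mix}, the proof uses only the sizes of the components.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Tough Ramsey graphs without short cycles, \emph{J. Algebraic Combin.} 4 (1995), 189--195.

\bibitem{AC} N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, \emph{Discrete Math.} 72 (1988), 15--19.

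\bibitem{Br95} A. E. Brouwer, Toughness and spectrum of a graph, \emph{Linear Algebra Appl.} 226--228 (1995), 267--271.

\bibitem{Br96} A. E. Brouwer, Spectrum and connectivity of graphs, \emph{CWI Quarterly} 9 (1996), 37--40.

\bibitem{BH} A. E. Brouwer and W. H. Haemers, Eigenvalues and perfect matchings, \emph{Linear Algebra Appl.} 395 (2005), 155--162.

\bibitem{Chv} V. Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{GZ} G. Greaves and H. Zhu, A proof of Haemers' toughness conjecture, arXiv:2605.15738 (2026).

\bibitem{Gu0} X. Gu, Toughness in pseudo-random graphs, \emph{European J. Combin.} 92 (2021), 103255.

\bibitem{Gu} X. Gu, A proof of Brouwer's toughness conjecture, \emph{SIAM J. Discrete Math.} 35 (2021), 948--952; arXiv:2010.05065.

\bibitem{GH} X. Gu and W. H. Haemers, Graph toughness from Laplacian eigenvalues, \emph{Algebraic Combin.} 5 (2022), 53--61.

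\bibitem{Hae} W. H. Haemers, Interlacing eigenvalues and graphs, \emph{Linear Algebra Appl.} 226--228 (1995), 593--616.

\bibitem{HDZ} X. Huang, K. C. Das and S. Zhu, Toughness and normalized Laplacian eigenvalues of graphs, arXiv:2301.02981 (2023).

\bibitem{LZ} G. Li and W. Zhang, A proof of the toughness conjecture for Kneser graphs, arXiv:2611.32376 (2026).

\bibitem{LK} Y. Li and C. Y. Ku, Graphs attaining Haemers' toughness bound, arXiv:2611.18193 (2026).

\end{thebibliography}
\end{document}
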